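\documentclass{amsart}
\usepackage{amssymb}

\newcommand{\Q}{{\mathbb Q}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\G}{{\mathbb G}}
\newcommand{\eps}{\varepsilon}
\newcommand{\h}{{\rm h}}
\newcommand{\cL}{{\mathcal L}}
\newcommand{\cS}{{\mathcal S}}
\newcommand{\cV}{{\mathcal V}}
\newcommand{\cX}{{\mathcal X}}
\newcommand{\Card}{{\rm Card}}

\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}[lem]{Proposition}
\newtheorem{cor}[lem]{Corollary}

\begin{document}

\title{Perfect Powers in Two-Parameter Families of Lucas Sequences}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the equation $U_n(P,Q)=y^q$, where $U_n(P,Q)$ is a Lucas sequence and
all of $P$, $Q$, $n$, $y$, $q$ are unknown. The sequences with
$|Q|\le |P|^{4/3-\eps}$, which form a set of density one, are shown to contain
between them only finitely many perfect powers of odd exponent at composite
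indices $n>6$. Those with $|Q|\le |P|^{1-\eps}$ contain only finitely many
squares at indices $n>6$. If instead $Q$ is composed of primes from a fixed
finite set and $P$ is arbitrary, then only finitely many terms with $n\ge3$ are
perfect powers of exponent at least $3$. The proofs combine a form of Runge's
method that is uniform in $n$ with a lower bound for linear forms in logarithms
of numbers close to $1$.
\end{abstract}
\maketitle

\section{Introduction}

Bugeaud, Mignotte and Siksek \cite{BMS} proved that $0$, $1$, $8$ and $144$ are
the only perfect powers among the Fibonacci numbers. These numbers are one
member of a family with two parameters. Let $P$, $Q$ be coprime non-zero
integers and let $\alpha$, $\beta$ be the roots of $X^2-PX+Q$. We call $(P,Q)$ a
\emph{Lucas pair} if $\alpha/\beta$ is not a root of unity, and we put
\[
U_n=U_n(P,Q)=\frac{\alpha^n-\beta^n}{\alpha-\beta}.
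\]
The general problem behind \cite{BMS} is to solve
\begin{equation}\label{eqn:main}
U_n(P,Q)=\pm y^q, \qquad y\ge 2,\quad \text{$q$ prime}.
\end{equation}
One expects that, beyond a few small indices, there are only finitely many
solutions in all five unknowns.

The methods of \cite{BMS} treat one sequence at a time. The bound for $q$ given
by linear forms in logarithms grows with $\alpha$, and the level of the Frey
curve and the fields of the Thue equations change with $P^2-4Q$. The purpose of
this paper is to prove finiteness when $P$, $Q$, $n$ and $q$ vary together.

\begin{thm}\label{thm:region}
Let $\eps>0$. Equation \eqref{eqn:main} has only finitely many solutions
$(P,Q,n,y,q)$ in which $(P,Q)$ is a Lucas pair satisfying
\begin{equation}\label{eqn:region}
|Q|\le |P|^{2-2/q-\eps},
\end{equation}
and $n>6$ is composite or congruent to $1$ modulo $q$. Those in which $n$ has a
prime factor greater than $3$ can be effectively determined.
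\end{thm}

All but $O(X^{9/5})$ of the pairs with $|P|,|Q|\le X$ satisfy
$|Q|\le|P|^{5/4}$, and hence satisfy \eqref{eqn:region} with $\eps=1/12$ for
every odd $q$. For $q=2$ every index $n>6$ is covered. When $\alpha$ and $\beta$
are rational, the theorem concerns the equation $(a^n-b^n)/(a-b)=y^q$ in coprime
integers with $0<|b|\le|a|^{1-2/q-\eps}$.

The second theorem covers prime indices too, and it allows complex roots. Given
a finite set $S$ of primes, an \emph{$S$-number} is a non-zero integer all of
whose prime factors lie in $S$.

\begin{thm}\label{thm:smooth}
Let $S$ be a finite set of primes. Consider the Lucas pairs $(P,Q)$ in which $Q$
is an $S$-number or, more generally, $Q=Q_1R^2$ with $Q_1$ an $S$-number and $R$
a positive integer such that $R^6\le\max\{|P|,|Q|^{1/2}\}$. There are only
finitely many triples $(P,Q,n)$, with $(P,Q)$ such a pair and $n\ge3$, for which
\[
U_n(P,Q)=b\,y^q
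\]
holds with an $S$-number $b$ and integers $y$ and $q\ge3$.
\end{thm}

The proofs go as follows.
\begin{enumerate}
\item[(i)] Put $t=\beta/\alpha$, so that $U_n=\alpha^{n-1}(1-t^n)/(1-t)$. The
number $\alpha^{(n-1)/q}$ generates a field that varies with the sequence. We
remove it by using a factorisation of $U_n$. What remains is a product of
numbers $1-t^m$ which is a $q$-th power, or nearly so. In
Theorem~\ref{thm:smooth} a square root of $t$ takes the place of $t$.
\item[(ii)] Each of these numbers is close to $1$ on the scale of its own
height. We bound $q$ by an estimate for linear forms in logarithms in which the
heights of such numbers are added rather than multiplied.
\item[(iii)] For fixed $q$ we apply Runge's method. To make it independent of
$n$, we treat powers of $t$ with very different exponents as separate variables.
Roth's lemma provides the non-vanishing. This proves Theorem~\ref{thm:region},
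except for the indices $2^a3^b$, which are left to a theorem of Siegel.
\item[(iv)] In Theorem~\ref{thm:smooth} a unit survives step (i), and Runge's
condition may fail. We restore it by dividing one solution by a much larger one.
\end{enumerate}

These results fall short of the expected statement, in the following ways.
Theorem~\ref{thm:region} says nothing about prime indices
$n\not\equiv1\pmod q$. For $(P,Q)=(x+1,x)$ this is the main open case of the
Nagell--Ljunggren equation. Theorem~\ref{thm:smooth} is ineffective, and it
omits squares; some restriction on squares is needed, since
$U_3(2^k+1,2^{k+2})=(2^k-1)^2$. Finally, we prove finiteness and do not list the
solutions.

Section~\ref{sec:survey} recalls earlier work, and Section~\ref{sec:prelim}
states the results that we quote. Step (i) occupies Section~\ref{sec:relations}.
The tools for steps (iii) and (ii) are proved in Sections~\ref{sec:runge}
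and~\ref{sec:logs}. The two theorems are deduced in Sections~\ref{sec:proof1}
and~\ref{sec:proof2}.

\section{A Short Account of Earlier Results}\label{sec:survey}

Peth\H{o} \cite{Pe} and Shorey and Stewart \cite{ShSt} showed that a given Lucas
sequence contains finitely many perfect powers. The later work closest to ours
is the following.

\begin{itemize}
\item Complete lists are known for individual sequences, among them the Pell
numbers \cite{Cohn}, the Fibonacci numbers \cite{BMS} and the Jacobsthal numbers
\cite{Vi}. The modular approach is carried further in \cite{BDMS} and \cite{SV}.
The equation $x^2-2=y^p$, singled out in \cite{BMS}, has recently been solved by
Lombardo \cite{Lo}.
\item Ribenboim and McDaniel \cite{RM} determined the indices of square terms
when $P$ and $Q$ are odd and the roots are real. Bremner and Tzanakis \cite{BT}
studied squares at a fixed index as $(P,Q)$ varies.
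\item The most studied family with one parameter is $(x^n-1)/(x-1)=y^q$. It has
no solutions with $n>2$ and $x>1$ a square (\cite{BMRS}, \cite{Be}), and Bennett
\cite{Be} settled the case $n\equiv1\pmod q$. Bennett and Levin \cite{BL} used
Runge's method to show that $n$ has at most three prime factors.
\end{itemize}

Removing the leading factor by means of a factorisation, as in step (i), is an
idea from these works on the Nagell--Ljunggren equation. Runge's method with
several places is due to Bombieri \cite{Bo}. Corvaja and Zannier \cite{CZ}
treated perfect powers involving exponents of very different sizes by Pad\'e
approximation. Playing one solution against another goes back to Thue and
Siegel. Shorey \cite{Sh} observed that linear forms in logarithms of numbers
near $1$ admit better bounds. Section~\ref{sec:logs} follows Laurent's method of
interpolation determinants (\cite{La}, \cite{W}), with a separate radius for
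each variable.

\section{Preliminaries}\label{sec:prelim}

For a place $v$ of a number field $E$, the absolute value $|\cdot|_v$ extends a
standard one on $\Q$, and $d_v=[E_v:\Q_v]/[E:\Q]$. The absolute logarithmic
height is $\h(\xi)=\sum_v d_v\log^+|\xi|_v$. For $\xi\in E^*$ we have
\[
\sum_v d_v\log|\xi|_v=0,\qquad \sum_v d_v\bigl|\log|\xi|_v\bigr|=2\h(\xi),
\qquad \bigl|\log|\xi|_v\bigr|\le [E:\Q]\,\h(\xi).
\]
The last relation is Liouville's inequality.

We use the following classical properties of Lucas sequences.
\begin{enumerate}
\item[(L1)] $\gcd(U_{k+1},QU_k)=1$ and $U_{2k+1}=U_{k+1}^2-QU_k^2$.
\item[(L2)] $U_m$ divides $U_{km}$, and $\gcd(U_m,U_{km}/U_m)$ divides $k$.
\item[(L3)] If a prime $l$ divides $U_m$, then $m$ has a divisor between $2$
and $l+1$.
\item[(L4)] If a prime $p\ge5$ divides $U_p$, then
${\rm ord}_p(U_m)={\rm ord}_p(m)$ for all $m\ge1$.
\end{enumerate}

We also need four theorems from the literature.

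\begin{lem}[Peth\H{o} \cite{Pe}]\label{lem:Petho}
Fix a Lucas pair and a finite set $S$ of primes. If $U_n=by^q$ with $b$ an
$S$-number and $q\ge2$, then $n$ is effectively bounded.
\end{lem}

\begin{lem}[Siegel; see {\cite[Chapter 7]{Se}}]\label{lem:Siegel}
Let $X$ be a non-constant rational function on a curve of genus at least $1$,
both defined over $\Q$, and let $c>0$. Only finitely many rational points of the
curve satisfy $|X|\le e^{-c\,\h(X)}$.
\end{lem}

\begin{lem}[Roth; see {\cite[Lemma 6.3.7]{BG}}]\label{lem:Roth}
Let $G\in\Z[Z_1,\dots,Z_s]$ be non-zero, of degree at most $r_i$ in $Z_i$, with
coefficients at most $e^H$ in absolute value. Let $z_1,\dots,z_s$ be algebraic
numbers and let $0<\sigma\le1/2$. Suppose that $r_s\ge1$, that
$r_{i+1}\le\sigma r_i$, and that $r_i\h(z_i)\ge\sigma^{-1}(H+4sr_1)$ for all $i$.
Then $\partial^aG(z_1,\dots,z_s)\ne0$ for some multi-index $a$ with
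$\sum a_i/r_i\le 2s\,\sigma^{1/2^{s-1}}$.
\end{lem}

\begin{lem}[Philippon {\cite[Th\'eor\`eme 2.1]{Ph}}]\label{lem:Philippon}
Let $\Sigma$ be a finite subset of the group $\C^r\times\C^*$ containing the
identity, and let $K_1,\dots,K_r,L$ be positive integers. Suppose that a
non-zero polynomial, with partial degrees at most $K_1,\dots,K_r,L$, vanishes at
all sums of $r+1$ elements of $\Sigma$. Then there is a proper subgroup
$G'=\cV\times T'$, with $\cV$ a linear subspace of $\C^r$ and $T'=\{1\}$ or
$\C^*$, such that
\[
\Card\bigl((\Sigma+G')/G'\bigr)\le (r+1)!\,L\prod_{j\in J}K_j
\]
whenever the standard basis vectors ${\bf e}_j$, $j\in J$, give a basis of
$\C^r/\cV$.
\end{lem}

This is the case without multiplicities of the cited theorem, for
$\G_a^r\times\G_m$ inside $({\mathbb P}^1)^{r+1}$. We have bounded the Hilbert
function of $G'$ from below by $\prod_{i\notin J}K_i$.

\section{Removing the Leading Factor}\label{sec:relations}

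The first lemma serves for Theorem~\ref{thm:region}.

\begin{lem}\label{lem:chain}
Suppose that $U_m>0$ for all $m\ge1$, and that $U_n=y^q$ with $n>1$ and $q$
prime. Assume that $q\mid n-1$, or that $n$ is composite and has a prime factor
greater than $3$. Then there are indices $1<m_1<\dots<m_r$, with $1\le r\le3$
and each dividing the next, and integers $0<e_i<q$, such that
\[
\text{$\prod_{i=1}^r U_{m_i}^{e_i}$ is a $q$-th power}\qquad\text{and}\qquad
q\ \Big|\ \sum_{i=1}^r e_i(m_i-1).
\]
\end{lem}

\begin{proof}
If $q\mid n-1$, take the single index $n$. Otherwise let $p\ge5$ be the largest
prime factor of $n$. Suppose that $p^j\mid n$, and that a prime $l$ divides both
$U_{p^j}$ and $U_n/U_{p^j}$. Then $l\mid n/p^j$ by (L2), and $p\le l+1$ by (L3).
As $p-1$ is not prime, $l=p$. Hence $U_{p^j}$ is a power of $p$ times a $q$-th
power.

If $p\nmid U_p$ or $p^2\nmid n$, this argument shows that $U_p$ is a $q$-th
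power. We take the indices $p$, $n$. The two exponents must satisfy one linear
congruence modulo $q$.

If $p\mid U_p$ and $p^2\mid n$, then $n\neq p^2$. Indeed, for $n=p^2$ property
(L4) would give $q=2$, and so $q\mid n-1$. We take the indices $p$, $p^2$, $n$.
The three exponents must satisfy two linear congruences, the second coming from
${\rm ord}_p$.

In both cases there is a non-zero solution modulo $q$. We discard the indices
whose exponent is zero.
\end{proof}

The second lemma serves for Theorem~\ref{thm:smooth}. Assume that $2\in S$. Let
$K$ be the field generated by the square roots of all $S$-numbers. Choose a
finite set $\cS$ of places of $K$, containing the infinite places and those
above $S$, such that the ring of $\cS$-integers is principal. Put
\[
f(X)=\frac{1-X}{1+X},\qquad Z_m(X)=\frac{f(X^m)}{f(X)}\quad(\text{$m\ge3$ odd}),
\qquad Z_4(X)=\frac{1+X^4}{(1+X^2)^2}.
\]
Each $Z_m$ is invariant under $X\mapsto1/X$ and has a simple zero at a root of
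unity.

\begin{lem}\label{lem:split}
Suppose that $\sqrt Q\in K$, and that $U_n=by^q$ with $n\ge3$ and $b$ an
$S$-number. Let $m$ be the odd part of $n$, or $m=4$ if $n$ is a power of $2$.
Put $\rho=\beta/\sqrt Q$. Then $U_m$ is an $S$-number times a $q$-th power, and
\[
Z_m(\rho)=\gamma\,Y^q
\]
for some $\cS$-unit $\gamma$ and some $Y\in K^*$.
\end{lem}

\begin{proof}
The first assertion follows from (L2), since $n/m$ is a power of $2$. If $m=4$
it holds for $U_2$ as well, and $Z_4(\rho)=(P^2-2Q)/P^2=U_4/U_2^3$.

Let $m=2k+1$. By (L1) the numbers $U_{k+1}\pm\sqrt Q\,U_k$ have product $U_m$,
and any prime ideal dividing both divides $2$. So each is an $\cS$-unit times a
$q$-th power. On the other hand,
\[
U_{k+1}\pm\sqrt Q\,U_k=
(\sqrt Q)^{k}\,\frac{(1\pm\rho)(1\mp\rho^m)}{\rho^{k}(1-\rho^2)},
\]
and so their quotient is $Z_m(\rho)$.
\end{proof}

\section{Runge's Method at Several Scales}\label{sec:runge}

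We call a rational function \emph{cyclotomic} if it is a finite product
$f=\prod_{a\ge1}(1-X^a)^{e_a}$ with $e_a\in\Z$. We write $\deg f=\sum ae_a$, and
we denote by $f^{1/q}$ the $q$-th root of $f$ in $1+X\Q[[X]]$. The coefficient
of $X^\nu$ in a fixed power of $f^{1/q}$ lies in $q^{-2\nu}\Z$ and has absolute
value $e^{O(\nu)}$.

Fix integers $q\ge2$, $d\ge1$ and $g\in\{1,2\}$, and a real number $\varphi>0$,
such that
\begin{equation}\label{eqn:runge}
q\,\varphi^g>g.
\end{equation}
Fix a partition of $\{1,\dots,s\}$ into non-empty sets $I_1,\dots,I_g$. Fix also
cyclotomic functions $f_1,\dots,f_s$, one of which has a zero or pole of order
prime to $q$ at a root of unity.

\begin{prop}\label{prop:runge}
There is an effectively computable $N$, depending only on the data just fixed,
with the following property. Let $E$ be a number field of degree at most $d$,
let $V$ be a set of places of $E$, let $t_1,\dots,t_g,\eta\in E^*$, and let
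$n_1,\dots,n_s$ be positive integers. For $i\in I_j$ put $\tau_i=t_j^{n_i}$ and
$h_i=\h(\tau_i)$. Then the following cannot all hold.
\begin{enumerate}
\item[(a)] $h_1\ge N$, and $h_{i+1}\ge Nh_i$ for $1\le i<s$.
\item[(b)] $\eta^q=\prod_i f_i(\tau_i)$, and the numbers
$k_j=\frac1q\sum_{i\in I_j}n_i\deg f_i$ are integers.
\item[(c)] The numbers
$\varphi_v=\min_j \bigl|\log|t_j|_v\bigr|/(2\h(t_j))$ satisfy $\varphi_v\ge1/d$
for $v\in V$, and $\sum_{v\in V}d_v\varphi_v\ge\varphi$.
\item[(d)] For each $v\in V$ we have $\eta=\prod_j\eta_{j,v}$ in $E_v$, where
\[
\eta_{j,v}=
\begin{cases}
\prod_{i\in I_j}f_i^{1/q}(\tau_i) & \text{if $|t_j|_v<1$},\\[2pt]
t_j^{k_j}\prod_{i\in I_j}f_i^{1/q}(1/\tau_i) & \text{if $|t_j|_v>1$}.
\end{cases}
\]
\end{enumerate}
\end{prop}

For large $N$, conditions (a) and (c) ensure that the series in (d) converge.
In the proof we assume (a)--(d). Implied constants depend only on the fixed
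data, and $o(1)$ denotes a quantity that tends to zero, uniformly and
effectively, as $N\to\infty$.

\subsection{The auxiliary function}
By \eqref{eqn:runge} we may choose $\Theta>g/\varphi$ with $\Theta^g/g!<q$, and
then $\kappa\ge1$ with
\begin{equation}\label{eqn:count}
\frac{\Theta^g}{g!}\,(\kappa+\Theta)^{s-g}<q\,\kappa^{s-g}.
\end{equation}
Put $\Omega=Nh_s$ and $D_i=\Omega/h_i$. Then $D_i\ge N$, $D_{i+1}\le D_i/N$, and
$D_1\le\Omega/N$.

Let $\mu_j\in\Q^s$ have coordinates $(\deg f_i)/q$ for $i\in I_j$, and $0$
elsewhere. Let $\cL=\Z^s+\sum_j\Z\mu_j$. For $x\in\cL$ put
\[
w_j(x)=\sum_{i\in I_j}\frac{x_i}{D_i},\qquad
\tau^x=\prod_j t_j^{\sum_{i\in I_j}n_ix_i}.
\]
By (b) the exponents are integers, so $\tau^x\in E$. At every place,
\begin{equation}\label{eqn:monomial}
\log|\tau^x|_v=\Omega\sum_j w_j(x)\,\frac{\log|t_j|_v}{\h(t_j)}.
\end{equation}
Let $I'$ be obtained from $\{1,\dots,s\}$ by deleting one index from each $I_j$,
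and put
\[
\cX=\{x\in\cL:\ |w_j(x)|\le1\ \text{for all $j$},\quad
|x_i|\le\kappa D_i\ \text{for $i\in I'$}\}.
\]
The $w_j$ and the $x_i/D_i$, $i\in I'$, form a system of coordinates. In these
coordinates $\cL$ has mesh $o(1)$ and density $\varrho=[\cL:\Z^s]\prod_iD_i$.
Hence $\Card\,\cX=(1+o(1))\,\varrho\,2^s\kappa^{s-g}$. We look for
\[
F(T,Y)=\sum_{x\in\cX}\ \sum_{l=0}^{q-1}c_{x,l}\,T^xY^l,\qquad c_{x,l}\in\Z,
\]
where $T=(T_1,\dots,T_s)$.

For each $\sigma\in\{\pm1\}^g$, substitute for $Y$ the formal series
\[
Y_\sigma=\prod_{j:\,\sigma_j=-1}T^{\mu_j}\ \prod_{j}\prod_{i\in I_j}
f_i^{1/q}(T_i^{\sigma_j}),
\]
and write $F(T,Y_\sigma)=\sum_{x'\in\cL}c_\sigma(x')T^{x'}$. Put
$\delta_j(x')=1+\sigma_jw_j(x')$, and call $\delta(x')=\sum_j\delta_j(x')$ the
\emph{depth} of $x'$. An exponent that can occur has the form
$x'_i=x_i+\sigma_j\nu_i+O(1)$ for $i\in I_j$, where $x\in\cX$ and the
$\nu_i\ge0$ are the degrees of the terms taken from the power series. Therefore
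\begin{equation}\label{eqn:depth}
\delta_j(x')\ge\sum_{i\in I_j}\frac{\nu_i}{D_i}-o(1),\qquad
\frac{|x'_i|}{D_i}\le\kappa+\delta(x')+o(1)\quad(i\in I').
\end{equation}

We require that $c_\sigma(x')=0$ for every $\sigma$ and every $x'$ of depth less
than $\Theta$. By \eqref{eqn:depth}, the number of these linear equations is at
most
\[
(1+o(1))\,\varrho\,2^s\,\frac{\Theta^g}{g!}\,(\kappa+\Theta)^{s-g}.
\]
By \eqref{eqn:count} this is at most a fixed fraction, less than $1$, of the
number $q\,\Card\,\cX$ of unknowns. Only terms with $\nu_i=O(D_i)$ are involved.
So, after clearing a power of $q$, the equations have integer coefficients of
size $e^{O(D_1)}$. Siegel's lemma gives a solution $F\ne0$ with
$|c_{x,l}|\le e^{O(D_1)}$.

\subsection{A non-zero derivative}
We expand $F$ at $(\tau,\eta)$ along the variety $Y^q=\prod f_i(T_i)$. On
putting $T_i=\tau_i(1+u_i)$ we obtain the series
\begin{equation}\label{eqn:germ}
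\Phi(u)=\sum_{x,l}c_{x,l}\,\tau^x\eta^l\prod_{i=1}^s(1+u_i)^{x_i}
\left(\frac{f_i(\tau_i(1+u_i))}{f_i(\tau_i)}\right)^{l/q}\in E[[u]].
\end{equation}

\begin{lem}\label{lem:nonzero}
There is a multi-index $a$, with $a_i=o(D_i)$ for all $i$, such that the
coefficient $\Delta$ of $u^a$ in $\Phi$ is not zero.
\end{lem}

\begin{proof}
Introduce variables $Z_i$ with $Z_i^q=T_i$. By the hypothesis on the $f_i$, the
polynomial $Y^q-\prod f_i(Z_i^q)$ is irreducible over $\C(Z_1,\dots,Z_s)$. As
$F$ has degree less than $q$ in $Y$, its norm
$\prod_{\zeta^q=1}F(T,\zeta Y)$ is a non-zero rational function of the $Z_i$.
Multiply it by a monomial and by the $(q-1)$-th power of the denominator of
$\prod f_i$. We obtain a non-zero $G\in\Z[Z_1,\dots,Z_s]$, with coefficients of
size $e^{O(D_1)}$ and partial degrees at most $r_i=\lceil CD_i\rceil$ for a
constant $C\ge1$.

Choose $q$-th roots of the $t_j$, and put $z_i=(t_j^{1/q})^{n_i}$ for
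$i\in I_j$. At $Z=z$ each monomial $T^x$ takes the value $\tau^x$. We have
$r_i\h(z_i)\ge\Omega/q$, while $D_1\le\Omega/N$. So Lemma~\ref{lem:Roth} applies
with a parameter $O(1/N)$. It shows that the Taylor series of $G$ at $z$
contains a monomial whose exponent $a'$ satisfies $\sum a'_i/D_i=o(1)$.

The substitution $Z_i=z_i(1+u_i)^{1/q}$ acts on each variable separately, so it
preserves this property. It turns $G$ into the product of $\Phi$ with a power
series. Hence $\Phi$ has the same property.
\end{proof}

\subsection{The product formula}
Put $\ell_{j,v}=\bigl|\log|t_j|_v\bigr|/\h(t_j)$. Then $\ell_{j,v}\le d$ and
$\sum_vd_v\ell_{j,v}=2$.

Consider first the places outside $V$. In \eqref{eqn:germ}, the quotient
$f_i(\tau_i(1+u_i))/f_i(\tau_i)$ is a product of boundedly many factors
$(1-\theta u_i)^{\pm1}$. Here $\theta=\zeta\tau_i/(1-\zeta\tau_i)$ for a root of
unity $\zeta$, so $\h(\theta)=O(h_i)$. Thus $\Delta$ is a linear combination of
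the $\tau^x$, $x\in\cX$, whose coefficients are polynomials in $\eta$ and the
$\theta$. These polynomials have degree less than $q$ in $\eta$, and degree at
most $a_i$ in the $\theta$ attached to $\tau_i$. Their coefficients are rational
numbers of size $e^{O(D_1)}$ with a common denominator $q^{O(D_1)}$. We have
\[
D_1+\h(\eta)+\sum_i a_ih_i=o(\Omega).
\]
Since $|w_j|\le1$ on $\cX$, relation \eqref{eqn:monomial} gives
\begin{equation}\label{eqn:outside}
\sum_{v\notin V}d_v\log|\Delta|_v\le
\Omega\sum_{v\notin V}d_v\sum_j\ell_{j,v}+o(\Omega).
\end{equation}

Now let $v\in V$. Put $\sigma_j=1$ if $|t_j|_v<1$, and $\sigma_j=-1$ otherwise.
Condition (d) says that $Y_\sigma$ takes the value $\eta$ at $\tau$. Since
$Y_\sigma^q=\pm\prod f_i(T_i)$, the series $\Phi$ is the Taylor expansion of
$F(T,Y_\sigma)$ at $\tau$. Hence, in $E_v$,
\[
\Delta=\sum_{\delta(x')\ge\Theta}c_\sigma(x')\,
\tau^{x'}\prod_i\binom{x'_i}{a_i}.
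\]
We have $2\varphi_v\le\ell_{j,v}\le d$ and $\delta_j(x')\ge-o(1)$. So
\eqref{eqn:monomial} gives
\[
\log|\tau^{x'}|_v=\Omega\sum_j\ell_{j,v}\bigl(1-\delta_j(x')\bigr)
\le\Omega\sum_j\ell_{j,v}-2\varphi_v\,\delta(x')\,\Omega+o(\Omega).
\]
By \eqref{eqn:depth}, there are at most $e^{O(\delta D_1)}$ terms with depth in
$[\delta,\delta+1)$, for any $\delta\ge\Theta$. In each of them the factor
multiplying $\tau^{x'}$ has $v$-adic absolute value at most $e^{O(\delta D_1)}$.
We sum over $\delta=\Theta,\Theta+1,\dots$, using $D_1=o(\Omega)$ and
$\varphi_v\ge1/d$. This gives
\begin{equation}\label{eqn:inside}
\log|\Delta|_v\le\Omega\sum_j\ell_{j,v}-2\varphi_v\Theta\,\Omega+o(\Omega).
\end{equation}

Condition (c) implies that $\sum_{v\in V}d_v\le d$. So the product formula,
together with \eqref{eqn:outside} and \eqref{eqn:inside}, yields
\[
0\le\bigl(2g-2\varphi\Theta+o(1)\bigr)\,\Omega .
\]
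As $\varphi\Theta>g$, this is false for large $N$.
Proposition~\ref{prop:runge} is proved. \qed

\section{Linear Forms in Logarithms of Numbers Close to $1$}\label{sec:logs}

In this section $E$ is a number field of degree at most $d$. It is embedded in
$\C$, or in $\C_p$ for a fixed prime $p$. Constants are effective and may depend
on $r$, $d$ and $p$.

\begin{prop}\label{prop:logs}
Let $q$ be a positive integer, prime to $p$ in the $p$-adic case, and let
$A\ge\max\{2,\log q\}$. For $1\le i\le r$ let $\beta_i\in\frac1q\Z\cap[0,1)$, let
$\lambda_i\ge1$ be real, and let $\alpha_i=\exp\ell_i\in E$. Suppose that
\[
\h(\alpha_i)\le A\lambda_i,\qquad
|\ell_i|\le
\begin{cases}
Ae^{-\lambda_i}&\text{in the complex case},\\
p^{-2}e^{-\lambda_i}&\text{in the $p$-adic case}.
\end{cases}
\]
Let $Y\in E^*$, and suppose that $\Lambda=Y\exp(-\sum\beta_i\ell_i)-1$ is not
zero. Then
\[
\log|\Lambda|\ge-A^{C}H,\qquad\text{where}\quad H=1+\h(Y)+\sum_i\lambda_i,
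\]
for a constant $C=C(r,d,p)$.
\end{prop}

We argue by induction on $r$, the case $r=0$ being Liouville's inequality. Let
$r\ge1$. On replacing $A$ by a fixed power of itself, we may assume that $A$ is
large. Put $\Omega=-\log|\Lambda|$, and suppose that $\Omega>A^CH$ with $C$
large. Choose
\begin{gather*}
L=\lceil A^{2r}\rceil,\qquad B=\lceil (r+1)!\,L(2LA)^r\rceil,\qquad
W=\Omega/A^2,\\
K_i=\lfloor W/\lambda_i\rfloor,\qquad S_i=\lfloor W/(LA\lambda_i)\rfloor
\quad(1\le i\le r),\qquad S_0=B+1.
\end{gather*}
The numbers $L$ and $B$ are at most fixed powers of $A$. So we may assume that
$S_i\ge2S_0$ for $i\ge1$, and that $LS_0\h(Y)\le W$.

\subsection{Degenerate cases}
A root of unity $\zeta\ne1$ of order $k$ satisfies $|\zeta-1|\ge1/k$ in $\C$,
and $|\zeta-1|\ge1/p$ in $\C_p$. If $Y$ and all the $\alpha_i$ were roots of
unity, then $1+\Lambda$ would be one of order $O(q)$. This contradicts the size
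of $\Omega$. So one of these numbers is not a root of unity.

Put $B_1=16B^{r+3}$. By a \emph{short relation} we mean a non-zero $a\in\Z^r$
such that $\sum a_i\beta_i\in\Z$, all $|a_i|\le B_1$, and
$\lambda_i\le B_1\lambda_j$ whenever $a_ia_j\ne0$.

\begin{lem}\label{lem:short}
There is no short relation.
\end{lem}

\begin{proof}
Let $a$ be one, with $a_r>0$, say, and put $k=\sum a_i\beta_i$. For $i<r$ put
$\ell'_i=a_r\ell_i-a_i\ell_r$. Let $\lambda'_i=\min\{\lambda_i,\lambda_r\}$ if
$a_i\ne0$, and $\lambda'_i=\lambda_i$ otherwise. These data satisfy the
hypotheses of the proposition, with $2B_1^2A$ in place of $A$. The number
$Y'=Y^{a_r}\alpha_r^{-k}$ has height at most $rB_1AH$, and
\[
\Lambda':=Y'\exp\Bigl(-\sum_{i<r}\beta_i\ell'_i\Bigr)-1=(1+\Lambda)^{a_r}-1 .
\]
We have $|\Lambda'|\le2B_1|\Lambda|$, and $\Lambda'\ne0$ by the remark on roots
of unity. The induction hypothesis now gives $\Omega\le A^{O(1)}H$. This is
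false for large $C$.
\end{proof}

\subsection{The rank of the matrix}
For $s=(s_0,\dots,s_r)\in\Z^{r+1}$ put
\[
z(s)=(s_i+s_0\beta_i)_{1\le i\le r},\qquad
\psi(s)=Y^{s_0}\prod_i\alpha_i^{s_i}
=(1+\Lambda)^{s_0}\exp\Bigl(\sum_iz_i(s)\ell_i\Bigr).
\]
Consider the matrix with entries
\[
\psi(s)^l\prod_{i=1}^r\binom{qz_i(s)}{k_i}.
\]
Its rows are indexed by $0\le k_i\le K_i$ and $0\le l\le L$. Its columns are
indexed by the $s$ with $0\le s_i<(r+1)S_i$ for $0\le i\le r$.

\begin{lem}\label{lem:rank}
The rows of this matrix are linearly independent.
\end{lem}

\begin{proof}
The entries are algebraic, so we may work in $\C$. Suppose that the rows are
dependent. Apply Lemma~\ref{lem:Philippon} to the set $\Sigma$ of points
$(z(s),\psi(s))$ with $0\le s_i<S_i$. On $\Sigma$ the last coordinate takes more
than $B$ values, because one of $Y,\alpha_1,\dots,\alpha_r$ is not a root of
unity. Hence $\cV\ne\C^r$.

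Choose $J$ as in that lemma, and let $\pi=(\pi_j)_{j\in J}:\C^r\to\C^J$ be the
projection with kernel $\cV$. The set $\Sigma'$ of the $\pi(z(s))$, with
$0\le s_i<S_i$, has at most $B\prod_{j\in J}S_j$ elements. Let $\Pi$ be the box
of integer points in $\prod_{j\in J}[0,S_j)$. Then among any $B+1$ translates of
$\Pi$ contained in $\Sigma'$, two must meet.

Write $\beta=(\beta_1,\dots,\beta_r)$. We first apply this to the translates by
$k\pi(\beta)$, and to those by $k\pi({\bf e}_i)$ for $i\notin J$, where
$0\le k\le B$. We get positive integers $m_0,m_i\le B$ with
\[
m_0\pi(\beta)\in\Z^J,\qquad m_i\pi({\bf e}_i)\in\Z^J.
\]
Next we apply it to the translates by
$k\lfloor(S_i-1)/B\rfloor\pi({\bf e}_i)$. This gives
\[
|\pi_j({\bf e}_i)|\le 2BS_j/S_i\le4B\lambda_i/\lambda_j\qquad
(i\notin J,\ j\in J).
\]
Suppose that $\pi_j({\bf e}_i)\ne0$. Then $|\pi_j({\bf e}_i)|\ge1/B$, and so
$\lambda_j\le4B^2\lambda_i$. In this case we may exchange $j$ for $i$ in $J$,
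and the same argument gives $\lambda_i\le4B^2\lambda_j$. Hence
$|\pi_j({\bf e}_i)|\le16B^3$.

For any $j\in J$, the coefficients of the linear form
$m_0\bigl(\prod_{i\notin J}m_i\bigr)\pi_j$ therefore make up a short relation.
This contradicts Lemma~\ref{lem:short}.
\end{proof}

\subsection{Two bounds for a determinant}
Let $M=(L+1)\prod(K_i+1)$ be the number of rows, and let $\Delta$ be a non-zero
minor of order $M$. Note that $\log M=O(W)$. In every column $qz_i(s)$ is an
integer, and $0\le z_i(s)\le2(r+1)S_i\le K_i$. So the binomial coefficients are
integers of size at most $(eq)^{K_i}$. Moreover $LS_i\h(\alpha_i)\le W$ and
$LS_0\h(Y)\le W$. Hence $\h(\Delta)=O(MWA)$, and Liouville's inequality gives
\begin{equation}\label{eqn:lower}
\log|\Delta|\ge-O(MWA).
\end{equation}

For the upper bound put $\omega_i=\lfloor\lambda_i\rfloor$ and
$T=WA^2/6=\Omega/6$, and consider the functions
\[
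\phi_{k,l}(z)=\exp\Bigl(l\sum_iz_i\ell_i\Bigr)\prod_i\binom{qz_i}{k_i}.
\]
Let $|\zeta|\le e$, and evaluate $\phi_{k,l}$ at the point
$(\zeta^{\omega_i}z_i(s))_i$. In the complex case, the exponential factor is at
most $e^{O(W)}$, and the $i$-th binomial factor is at most
$(2qe^{\omega_i+1})^{K_i}$. In the $p$-adic case $z_i(s)\in\Z_p$, the
exponential series converges to a unit, and the $i$-th binomial factor is at
most $(pe^{\omega_i})^{K_i}$. In both cases the value is at most $e^{O(WA)}$.

Give $z_i$ the weight $\omega_i$. The number of monomials in $z$ of weight less
than $T$ is at most $\prod_i(3T/\lambda_i)\le M/2$. Now take any minor of order
$M'$ of the matrix
$\bigl(\phi_{k,l}((\zeta^{\omega_i}z_i(s))_i)\bigr)$, and expand its rows in
monomials. Only choices of $M'$ distinct monomials contribute. So the minor
vanishes at $\zeta=0$ to order at least $T(M'-M/2)$. By the Schwarz lemma, its
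absolute value at $\zeta=1$ is at most
\[
\exp\bigl(-T(M'-M/2)+O(MWA)\bigr).
\]

The entries of $\Delta$ are $\phi_{k,l}(z(s))(1+\Lambda)^{ls_0}$, and
$|(1+\Lambda)^{ls_0}-1|\le e^{-T}$. Write each row as the row of the
$\phi_{k,l}(z(s))$ plus an error. Expand $\Delta$ by multilinearity, and then by
Laplace's rule along the rows of the first kind. A term with $M'$ such rows
gains a further factor $e^{-T(M-M')}$ from the other rows. Thus
\[
\log|\Delta|\le-MT/2+O(MWA)=-MWA^2/12+O(MWA).
\]
For large $A$ this contradicts \eqref{eqn:lower}.
Proposition~\ref{prop:logs} is proved. \qed

\subsection{A multiplicative form}

\begin{cor}\label{cor:logs}
Fix non-zero algebraic numbers $\gamma_1,\dots,\gamma_k$ and a real number
$c>0$. There is an effective $C$, depending on these and on $r$, $d$, $p$, with
the following property. Suppose that $E$ contains the $\gamma_i$. Let
$Y,w_1,\dots,w_r\in E^*$ satisfy $\h(w_i)\ge C$ and
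$|w_i-1|\le e^{-c\,\h(w_i)}$. Let $q\ge C$ be a prime, and let
\[
z=Y^q\prod_i\gamma_i^{b_i}\prod_iw_i^{e_i}\neq1,
\]
with integers $|b_i|,|e_i|\le q$. Then
\[
\log|z-1|\ge-(\log q)^C\Bigl(1+\h(Y)+\sum_i\h(w_i)\Bigr).
\]
\end{cor}

\begin{proof}
By changing $Y$ we may assume that $0\le b_i,e_i<q$. We may also assume that
$|z-1|$ is less than a small constant. We apply Proposition~\ref{prop:logs} with
$A=O(\log q)$. We take $\lambda=c\,\h(w_i)/2$ for the logarithm attached to
$w_i$, and $\lambda=1$ for the others.

In the complex case take principal logarithms. For some $0\le b_0<q$,
\[
Y\exp\Bigl(\frac1q\Bigl(2\pi\sqrt{-1}\,b_0+\sum b_i\log\gamma_i
+\sum e_i\log w_i\Bigr)\Bigr)=\exp\Bigl(\frac{\log z}q\Bigr).
\]
The right side is $1+\Lambda$ with $0<|\Lambda|\le|z-1|$. The result follows.

In the $p$-adic case let $e$ be the ramification index, and let ${\rm ord}$ be
the normalised valuation of $E$. Choose $u\ge1$, depending only on $p$ and $d$,
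such that the $u$-th power of every local unit is congruent to $1$ modulo $p^4$.
The map $\xi\mapsto\xi^*=(\xi^ep^{-{\rm ord}\,\xi})^u$ is a homomorphism, and
$\h(\xi^*)=O(\h(\xi))$. Moreover $w_i^*=w_i^{eu}$ and $z^*=z^{eu}$. Taking
$p$-adic logarithms, we get
\[
Y^*\exp\Bigl(\frac1q\Bigl(\sum b_i\log\gamma_i^*+\sum e_i\log w_i^*\Bigr)\Bigr)
=\exp\Bigl(\frac{eu\log z}q\Bigr).
\]
We conclude as before.
\end{proof}

\section{Proof of Theorem~\ref{thm:region}}\label{sec:proof1}

Constants in this section may depend on $\eps$. Changing the sign of $P$ affects
only the signs of the $U_n$, so we take $P>0$. By Lemma~\ref{lem:Petho} it is
enough to bound $P$. We therefore assume that $P$ is large.

By \eqref{eqn:region} the roots are real. We label them so that
$\alpha>|\beta|$. Then $\alpha\sim P$, and all $U_m$ are positive. Put
$t=\beta/\alpha$, $E=\Q(\alpha)$ and $h=\log\alpha$. The numbers $t$ and $1/t$
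are the roots of the primitive polynomial $QX^2-(P^2-2Q)X+Q$, whose Mahler
measure is $\alpha^2$. Hence
\begin{equation}\label{eqn:t}
\h(t)=h,\qquad \log|t|=\log|Q|-2h\le-\Bigl(\frac2q+\frac\eps2\Bigr)h .
\end{equation}

We distinguish two cases.

\emph{Case A: $n$ has a prime factor greater than $3$.} Apply
Lemma~\ref{lem:chain}. Write $\prod U_{m_i}^{e_i}=y_0^q$ with $y_0>0$, and
$\sum e_i(m_i-1)=qk$. Put $m_0=1$ and $e_0=-(e_1+\dots+e_r)$. Then
$\eta=y_0/\alpha^k\in E$ satisfies
\begin{equation}\label{eqn:A}
\eta^q=\prod_{i=0}^r(1-t^{m_i})^{e_i},\qquad \sum_{i=0}^re_im_i=qk.
\end{equation}

\emph{Case B: $n=2^a3^b$.} As $n>6$, it is divisible by $8$, $9$ or $12$.
Accordingly, let $z$ be $U_8/U_2^7$, $U_9/U_3^4$ or $U_{12}/U_2^{11}$. Then
$z=Z(Q/P^2)$ for a fixed rational function $Z$ with $Z(0)=1$. The polynomial
$U_m(1,X)$ has the simple zeros $1/(4\cos^2(j\pi/m))$, $1\le j<m/2$. So $Z$ has
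at least three simple zeros. By (L2),
\begin{equation}\label{eqn:B}
Z(Q/P^2)=2^{b_1}3^{b_2}\,Y^q,\qquad Y\in\Q^*,\quad 0\le b_1,b_2<q.
\end{equation}

\subsection{Bounding the exponent}

\begin{lem}\label{lem:q1}
The exponent $q$ is effectively bounded in terms of $\eps$.
\end{lem}

\begin{proof}
Assume that $q$ is large. Since $2^q\le y^q\le\alpha^n$, we have $nh/q\gg1$. The
number $Y_0=y/\alpha^{\lfloor n/q\rfloor}$ has height $O(nh/q)$, and
\[
Y_0\,\alpha^{-\{n/q\}}(\alpha-\beta)^{1/q}=(1-t^n)^{1/q}\ne1,
\]
where $\{n/q\}$ is the fractional part. Apply Proposition~\ref{prop:logs} with
$\lambda_1=\lambda_2=1$ and $A=O(h+\log q)$. By \eqref{eqn:t} we get
$nh\ll A^Cnh/q$. Therefore
\begin{equation}\label{eqn:hlarge}
h\ge q^{c}
\end{equation}
for a constant $c>0$. We shall contradict this by showing that
$h\ll(\log q)^C$.

In Case B we have $0<|z-1|\ll P^{-\eps}$ and $\h(Y)\ll1+h/q$.
Corollary~\ref{cor:logs} gives $h\ll(\log q)^C(1+h/q)$, as required.

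In Case A, the box principle gives an integer $u$ prime to $q$, and integers
$e'_i\equiv ue_i\pmod q$, with $|e'_i|\le2q^{3/4}$ for $0\le i\le r$. Note that
$e'_r\ne0$. By \eqref{eqn:A},
\[
\prod_{i=0}^r(1-t^{m_i})^{e'_i}=Y^q,\qquad Y\in E,\quad
\h(Y)\ll q^{-1/4}m_rh.
\]
Let $j$ be the largest index with $m_j>q^{1/20}m_{j-1}$, or $j=0$ if there is
none. Then $m_r\le q^{3/20}m_j$. Put
\[
z=\prod_{i\ge j}(1-t^{m_i})^{e'_i}=Y^q\prod_{i<j}(1-t^{m_i})^{-e'_i}.
\]
By \eqref{eqn:t} and \eqref{eqn:hlarge}, $q|t|$ is small. If $i\ge j$ is the
least index with $e'_i\ne0$, then $\log z=-e'_it^{m_i}(1+O(q|t|))$. Hence
$0<|z-1|\ll q|t|^{m_j}$. We apply Corollary~\ref{cor:logs} to the numbers
$w=1-t^{m_i}$, $i<j$, whose heights are $m_ih+O(1)$. This gives
\[
m_jh\ll(\log q)^C\bigl(1+q^{-1/10}m_jh+q^{-1/20}m_jh\bigr).
\]
So again $h\ll(\log q)^C$.
\end{proof}

\subsection{A fixed exponent}
We may now fix $q$.

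In Case B, equation \eqref{eqn:B} gives a rational point with $X=Q/P^2$ on one
of finitely many curves $2^{b_1}3^{b_2}Y^q=Z(X)$. Each is a cover of the
$X$-line of degree $q$, totally ramified over at least three points. So its
genus is at least $1$. Since $\h(X)=2\log P$ and $|X|\le P^{-\eps}$,
Lemma~\ref{lem:Siegel} bounds $P$. This is the only ineffective step.

In Case A, cut the sequence $m_0,\dots,m_r$ into $s$ blocks of consecutive
terms. Let $n_l$ be the first term of the $l$-th block, and put
\[
f_l(X)=\prod_{m_i\text{ in block }l}\bigl(1-X^{m_i/n_l}\bigr)^{e_i}.
\]
These are cyclotomic functions, because each $m_i$ divides the next. At a
primitive root of unity of order $m_r/n_s$, the function $f_s$ has a zero of
order $e_r$, which is prime to $q$.

We use Proposition~\ref{prop:runge} with $g=1$, $t_1=t$, $d=q$ and
$\varphi=1/q+\eps/4$. For $V$ we take the infinite places of $E$. Condition (b)
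is \eqref{eqn:A}. Condition (c) follows from \eqref{eqn:t}, since the conjugate
of $t$ is $1/t$ when $E\neq\Q$. Condition (d) holds at the given embedding
because $\eta>0$. It holds at the other embedding, if there is one, because the
conjugate of $\eta$ is $y_0/\beta^k=t^{-k}\eta$.

It remains to choose the blocks so that (a) holds. Put $N_0=1$. Suppose that
$N_\nu$ has been defined. If the ratios $m_i/m_{i-1}$ inside each block are at
most $N_\nu$, then only finitely many systems $(f_l)$ can occur. Let
$N_{\nu+1}>N_\nu$ exceed the number $N$ of the proposition for each of these
systems. There are at most three ratios $m_i/m_{i-1}$, so one of the intervals
$(N_\nu,N_{\nu+1}]$, $0\le\nu\le3$, contains none of them. For this $\nu$, cut
the sequence wherever the ratio exceeds $N_{\nu+1}$. If $h\ge N_4$ then (a)
holds, which is impossible.

Hence $h<N_4$, and $P$ is effectively bounded in Case A.
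Theorem~\ref{thm:region} follows. \qed

\section{Proof of Theorem~\ref{thm:smooth}}\label{sec:proof2}

We may assume that $2\in S$, and we use the notation of Lemma~\ref{lem:split}.
Constants may depend on $S$. Suppose that the theorem is false. By
Lemma~\ref{lem:Petho} there is a sequence of solutions along which
\[
h:=\log\max\{|P|,|Q|^{1/2}\}\longrightarrow\infty .
\]
By Lemma~\ref{lem:split} we may replace $n$ by $m$. If $U_m$ is an $S$-number,
we take $q=3$. Otherwise $2^q\le|U_m|$. In both cases
\begin{equation}\label{eqn:qmh}
q\ll mh.
\end{equation}
Replacing $q$ by a divisor, we assume that it is $4$ or an odd prime. Let
$\gamma_1,\dots,\gamma_k$ generate the group of $\cS$-units. Then
\begin{equation}\label{eqn:Z}
Z_m(\rho)=\gamma Y^q,\qquad \gamma=\prod_i\gamma_i^{b_i},\quad 0\le b_i<q,
\qquad \h(Y)\ll1+\frac{mh}q .
\end{equation}

Put $x=P/\sqrt Q=\rho+1/\rho\in K$. Then $\h(x)=h$ and $\h(\rho)=h/2+O(1)$. At
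every place of $K(\rho)$ we have
$\bigl|\log|\rho|_v\bigr|=\log^+|x|_v+O(1)$. The places outside $\cS$ contribute
at most $\log R\le h/6$ to $\h(x)$. Thus
\begin{equation}\label{eqn:prox}
\sum_{v\in\cS}d_v\log^+|x|_v\ge\frac56\,h .
\end{equation}

\subsection{Bounding the exponent}
By \eqref{eqn:prox} there is a place $v$ of $K(\rho)$ above $\cS$ with
$\log|x|_v\gg h$. As $Z_m(\rho)=Z_m(1/\rho)$, we may assume that
$-\log|\rho|_v\gg h$. Suppose that $q$ is large. We apply
Corollary~\ref{cor:logs} twice at $v$.

First take $w_1=f(\rho)$ and $z=f(\rho^m)=\gamma Y^qf(\rho)$. Since
$0<|z-1|_v\ll|\rho|_v^m$, we get
\[
mh\ll(\log q)^C(h+mh/q),\qquad\text{and so}\qquad m\ll(\log q)^C.
\]
Next take $z=Z_m(\rho)=\gamma Y^q$. We have $Z_m(\rho)=1+2\rho+O(\rho^2)$,
uniformly for odd $m$, and $Z_4(\rho)=1-2\rho^2+O(\rho^4)$. Thus
$0<|z-1|_v\ll|\rho|_v$, and
\[
h\ll(\log q)^C(1+mh/q),\qquad\text{and so}\qquad h\ll(\log q)^C.
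\]
Together with \eqref{eqn:qmh}, these inequalities bound $q$.

\subsection{Comparing two solutions}
Passing to a subsequence, we may assume that $q$ and $\gamma$ are fixed, and
that $m$ is either fixed or tends to infinity. We may also assume that the
limits
\[
\psi_v=\lim\frac{\log^+|x|_v}{h}\qquad(v\in\cS)
\]
exist. Let $\cS'$ be the set of $v$ with $\psi_v>0$. By \eqref{eqn:prox},
$\sum_{v\in\cS'}d_v\psi_v\ge5/6$.

For $v\in\cS'$, let $\rho_v$ be the small root of $X^2-xX+1$ in an algebraic
closure of $K_v$. It tends to zero along the sequence. By \eqref{eqn:Z},
\[
Y=c_v\,Z_m^{1/q}(\rho_v),\qquad c_v^q=\gamma^{-1}.
\]
There are only $q$ possible values of each $c_v$. So we may assume that all the
$c_v$ are fixed.

Choose a solution $(\rho,m,Y)$ far along the sequence, and then a second one
$(\rho',m',Y')$ much further along. Put
\[
E=K(\rho,\rho'),\qquad t_1=\rho,\qquad t_2=\rho',\qquad \eta=Y/Y'.
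\]
Let $V$ be the set of places of $E$ above $\cS'$. We apply
Proposition~\ref{prop:runge} with $g=2$ and $\varphi=0.82$. Inequality
\eqref{eqn:runge} holds because $3\cdot0.82^2>2$. If $m$ is fixed, take
\[
(\tau_1,\tau_2)=(\rho,\rho'),\qquad (f_1,f_2)=(Z_m,1/Z_m).
\]
If $m$ tends to infinity, take
\[
(\tau_1,\dots,\tau_4)=(\rho,\rho^m,\rho',{\rho'}^{m'}),\qquad
(f_1,\dots,f_4)=(1/f,f,f,1/f).
\]
In each case the functions are fixed and cyclotomic of degree $0$, and $f_1$ has
a simple zero at a root of unity. Choose $d\ge4[K:\Q]$ with $1/d<\psi_v$ for all
$v\in\cS'$.

Condition (a) holds by the choice of the two solutions. Condition (b) holds with
$k_1=k_2=0$, because $\gamma$ cancels in $\eta^q$. At a place of $V$ above $v$,
the number occurring in (c) is as close to $\psi_v$ as we wish. As $5/6>0.82$,
condition (c) holds. Finally, the $c_v$ cancel in $\eta$, so that
$\eta=Z_m^{1/q}(\rho_v)/Z_{m'}^{1/q}(\rho'_v)$ at every place of $V$ above $v$.
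This is condition (d).

We have contradicted Proposition~\ref{prop:runge}, and Theorem~\ref{thm:smooth}
follows. \qed

\end{document}
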